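# Excited bound states of any number of one-dimensional bosons with two- and three-body attractions

Claude

*Autonomous unpublished manuscript*

## Abstract

$N$ bosons in one dimension with a pairwise contact attraction have a single bound state. A weak three-body attraction has been predicted to add a second one only for $N=3$ and $N\ge39$. Here we obtain the atom–cluster coupling in closed form for every $N$ and every $K$-body contact force. We prove that a weak short-range $K$-body attraction with $3\le K\le N$ always yields exactly two bound states, and we trace the number 39 to a normalization term. Beyond weak coupling, we use a large-$N$ expansion to show that the number of bound states grows as $4N^{3/2}/(3\sqrt3\pi)$ at any fixed ratio of the two scattering lengths, with universal ratios between their energies.

## I. Introduction

Transverse confinement generates a three-body attraction among bosons in a waveguide [1]. This force breaks integrability and can therefore change the number of bound states, which is one for every $N$ in the integrable model [2].

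Nishida [3] found a second trimer, and the three-body problem was solved analytically by Guijarro *et al.* [4]. For larger systems, Ref. [3] concluded that an infinitesimal three-body attraction binds an excited state only for $N=3$ and $N\ge39$. It left the spectrum at finite coupling open. Tanaka and Nishida [5] recently computed two-cluster scattering lengths numerically for clusters of up to 50 bosons. Their atom–cluster values are all attractive, which conflicts with Ref. [3], although the conflict is not discussed there. Without the two-body force, Sekino and Nishida [6] found three tetramers and the large-$N$ ground-state energy.

In this work we settle the weak-coupling problem for all $N$ and for forces of any body number (Sec. II). We then determine the excited spectrum beyond weak coupling at large $N$ (Sec. III). Section II rests on an exact calculation and a theorem for finite-range forces. Section III is a semiclassical expansion and is not claimed as a theorem.

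### A. Model and universality

With $\hbar=m=1$ and $x_{ij}=x_i-x_j$, we consider

$$
H=H_0+\sum_{K\ge3}u_KV_K,\qquad H_0=-\frac12\sum_i\partial_i^2-\frac2{a_2}\sum_{i<j}\delta(x_{ij}),\qquad
V_K=\sum_{i_1<\dots<i_K}\delta(x_{i_1i_2})\cdots\delta(x_{i_{K-1}i_K}). \tag{1}
$$

The center of mass is removed throughout. A bound state means an eigenstate below the lowest breakup threshold.

The operators $V_K$ stand for potentials of range $\ell\ll|a_2|$. In the zero-range limit of the three-body force, $u_3$ is replaced to leading logarithmic order by the running coupling [3,6]

$$
\bar u_3=-\frac{\sqrt3\pi}{\ln(a_3/R)}, \tag{2}
$$

where $a_3$ is the three-body scattering length and $R$ is the length scale probed.

## II. $N$-boson system

### A. Formulation

We take $a_2>0$ as the unit of length and write $n=N-1\ge2$. In the sector $x_1<\dots<x_N$ we use the gaps $g_i=x_{i+1}-x_i$. Let

$$
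\rho_i=i(n-i),\qquad p_a=\prod_{i=1}^a\frac1{2\rho_i},\qquad p_0=1,\quad p_{-1}=0 .
$$

The $n$-body cluster is $\Phi\propto\exp(-\sum_{i<n}\rho_ig_i)$ [2]. This exponential has squared norm $p_{n-1}$ in the ordered sector. The $K$-body contact of the cluster is therefore

$$
C_K\equiv\langle\Phi|V_K|\Phi\rangle=\frac1{K!}\sum_{a+b=n-K}\frac{p_ap_b}{p_{n-1}}
=\frac{2^{K-1}(K-1)!}{K}\binom{n+K-1}{2K-1}, \tag{3}
$$

where the sum is a Vandermonde convolution.

Let $\phi_j=\exp(-\sum_{i<j}\rho_ig_i-\sum_{i\ge j}\rho_{i-1}g_i)$ be the cluster formed by all particles except the $j$th. The Bethe state of an atom with momentum $k$ and a cluster at rest is [3]

$$
\psi_k=\sum_{j=1}^N\frac{(N-2-ik)(N-ik)}{(N-2j-ik)(N-2j+2-ik)}\,e^{ikx_j}\phi_j . \tag{4}
$$

For even $N$ the poles at $k=0$ cancel, because $\phi_{N/2}=\phi_{N/2+1}$. Put $A=n^2-1$ and $d_j=N-2j=\rho_j-\rho_{j-1}$. Partial fractions give the threshold state

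$$
\psi\equiv\psi_0=\frac A2\sum_{j=1}^{n}\frac{\phi_j-\phi_{j+1}}{d_j}-\frac{n-1}2(\phi_1+\phi_N), \tag{5}
$$

where a term with $d_j=0$ means $g_j\phi_j$. This state equals $\phi_1+\phi_N$ up to terms that decay in every direction.

We normalize by $\langle O\rangle_L=p_{n-1}^{-1}\int\psi^2O\,d^ng$, keeping the distant atom within a distance $L$ of the cluster's center of mass. Any other reference point in the cluster gives the same result as $L\to\infty$, provided that it is used on both sides. The length gained on one side is then lost on the other.

The atom–cluster coupling induced by a perturbation $V$ is

$$
G[V]=\lim_{L\to\infty}\big\langle V-\bar V\big\rangle_L,\qquad \bar V=\langle\Phi|V|\Phi\rangle . \tag{6}
$$

To evaluate it, define $P_a=\exp(-\sum_{i\le a}\rho_ig_i)$, $Y_0=-(n-1)/2$, and

$$
Y_a=Y_{a-1}e^{-\rho_{a-1}g_a}+\frac A2P_{a-1}\frac{e^{-\rho_{a-1}g_a}-e^{-\rho_ag_a}}{d_a}. \tag{7}
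$$

Let $\bar P_b$ and $\bar Y_b$ be the same functions of the gaps read from the right end. Splitting the sum in Eq. (5) gives

$$
\psi=Y_a\bar P_b+P_a\bar Y_b\qquad(a+b=n). \tag{8}
$$

A vanishing gap changes neither $P$ nor $Y$. Equation (8) thus also holds with $a+b=N-K$ when $K$ particles coincide, with $a$ particles to their left and $b$ to their right.

Three integrals over $g_1,\dots,g_a$ are needed, for $a\le n-1$. The first is $\int P_a^2=p_a$. The others are $m_a=\int Y_aP_a$ and $y_a=\int Y_a^2$, the latter cut off at $g_1+\dots+g_a<L$. Integrating over $g_a$ with Eq. (7), we find for $L\to\infty$

$$
(\rho_a+\rho_{a-1})\,m_a=m_{a-1}+\tfrac12Ap_a,\qquad
2\rho_{a-1}\,y_a=y_{a-1}+Am_a-p_{a-1}. \tag{9}
$$

The second recursion holds for $a\ge2$. Its last term arises from replacing $L$ by $L-g_a$ in $y_{a-1}$. The initial values follow from $Y_0$ and $Y_1=1-(N/2)e^{-(n-1)g_1}$. The solution is

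$$
m_a=c_ap_a,\qquad y_a=c_a^2p_a+\Big(L-\frac2{n-1}\Big)p_{a-1},\qquad c_a=a-\frac{n-1}2 . \tag{10}
$$

Indeed, on substitution both recursions reduce to the identity $2\rho_a-d_ac_a=A/2$.

Equation (8) now gives a perfect square plus a volume term:

$$
\int\psi^2=p_ap_b\,(c_a+c_b)^2+\Big(L-\frac2{n-1}\Big)(p_{a-1}p_b+p_ap_{b-1}). \tag{11}
$$

For $a+b=N-K$ we have $c_a+c_b=2-K$. Summing over $a$ with the weight $1/K!$ and using Eq. (3), we obtain

$$
\langle V_K\rangle_L=\frac{(K-2)^2}{K}C_{K-1}+\Big(2L-\frac4{n-1}\Big)C_K . \tag{12}
$$

For the norm we take $a=1$ and $b=n-1$ in Eq. (11), whose first term then contributes $1/(2\rho_1)$. In this case the reference point is the cluster's first particle when the atom is on the left, and its second particle when the atom is on the right. Their mean distance is also $1/(2\rho_1)$ and must be subtracted. Hence

$$
\langle1\rangle_L=2L-\frac4{n-1}. \tag{13}
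$$

The volume terms cancel in Eq. (6). With $a_2$ restored, the result is

$$
\boxed{\;G[V_K]=\frac{(K-2)^2}{K}\,C_{K-1}
=\frac{2^{K-2}(K-2)!\,(K-2)^2}{K(K-1)\,a_2^{K-2}}\binom{N+K-3}{2K-3}.\;} \tag{14}
$$

It is positive for all $3\le K\le N$. It vanishes for $K=2$, as integrability requires.

The factor $(K-2)^2/K$ also governs the internal mode of a weakly perturbed classical soliton, studied in Refs. [7–9] and written in this form in Ref. [9]. Equation (14) shows that the classical criterion holds exactly down to $N=K$, once the classical density moment is replaced by the quantum contact.

### B. Binding energies

The sign of $G$ determines the whole discrete spectrum. Let $\mu=n/N$ be the atom–cluster reduced mass.

**Theorem.** *Let $N\ge3$. Let $V$ be a finite sum of many-body potentials that are real, bounded, symmetric, translation invariant, and of finite range. Let $E_{N-1}(\epsilon)$ be the $(N-1)$-body ground-state energy of $H_0+\epsilon V$. For sufficiently small $\epsilon>0$, the $N$-boson system has exactly one bound state if $G[V]>0$ and exactly two if $G[V]<0$. In the latter case the excited state has the energy*

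$$
E_N^*=E_{N-1}(\epsilon)-\tfrac12\mu\,G[V]^2\epsilon^2\,[1+o(1)] . \tag{15}
$$

Because $\psi$ is continuous, $G[V]\to\sum_Ku_KG[V_K]$ when the range shrinks at fixed integrated strengths $u_K$. A weak attraction of sufficiently short range therefore induces exactly one excited state for every $N\ge K\ge3$. A weak repulsion induces none.

For $K=3$, Eq. (14) reads $G=N(N-1)(N-2)/(18a_2)$. Reference [3] writes the inverse atom–cluster scattering length as $\mu|u_3|G=|u_3|\beta_{1,N-1}/a_2$. In this notation,

$$
\boxed{\;\beta_{1,N-1}=\frac{(N-1)^2(N-2)}{18}.\;} \tag{16}
$$

The leading-logarithm replacement (2), which is not part of the theorem, then gives

$$
E_N^*\to E_{N-1}-\frac{\pi^2N(N-1)^3(N-2)^2}{216\,a_2^2\ln^2(a_3/a_2)}\qquad\text{as}\quad\frac{a_3}{a_2}\to+\infty . \tag{17}
$$

For $N=3$ this agrees with Ref. [3]. For the quantity tabulated in Ref. [5], Eq. (16) predicts $1/(6\beta)=3/[n^2(n-1)]$:

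| $n$ | 2 | 3 | 4 | 10 | 50 |
|---|---|---|---|---|---|
| Eq. (16) | $3/4$ | $1/6$ | $1/16$ | $1/300$ | $3/122500$ |
| Ref. [5] | 0.74997 | 0.166663 | 0.0624992 | 0.00333332 | $2.44898\times10^{-5}$ |

We can also identify the origin of the number 39. Suppose that the cutoff $L$ is imposed on the gap between the atom and its nearest neighbor, and that the norm is taken to be $2L$. Then $G$ acquires the spurious term $\langle\Phi|V_3D|\Phi\rangle-4C_3/(n-1)$, where $D$ is the cluster diameter. The gaps in $\Phi^2$ are independent exponential variables with means $1/(2\rho_i)$, so Eq. (16) would be replaced by

$$
\beta_{1,N-1}+\frac nN\left[C_3\Big(\frac1n\sum_{i=1}^{n-1}\frac1i-\frac4{n-1}\Big)-\frac{(n-1)(n-2)(n+3)}9\right]. \tag{18}
$$

This expression equals $2/9,\,-3,\,-184/15,\,-275/9,\dots$. It reproduces all eight exact entries in Table I of Ref. [3] and changes sign between $N=38$ and $39$. The reported repulsive window is thus accounted for by the normalization.

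### C. Proof of the theorem

We count negative directions of the energy form in a space that contains $\psi$. Such spaces are standard in the theory of virtual levels [10]. All functions below are real and symmetric.

We use one consequence of the completeness of the Bethe states on the line [11]: $H_0$ has one simple eigenvalue, and the rest of its spectrum is absolutely continuous and starts at $E_{N-1}(0)$.

**1. The atom–cluster channel.** Let $r_j$ be the position of particle $j$ relative to the center of mass of the others, and let $\xi_j$ be their internal coordinates. The normalized cluster $\Phi_\epsilon$ depends smoothly on $\epsilon$ in an exponentially weighted Sobolev space $H^1$ [12]. Define

$$
J_\epsilon f=N^{-1/2}\sum_jf(r_j)\Phi_\epsilon(\xi_j),\qquad
W_\epsilon f=N^{-1/2}\sum_jI_j\,f(r_j)\Phi_\epsilon(\xi_j),
$$

where $I_j$ is the sum of all interactions involving particle $j$. The quadratic form $q_\epsilon$ of $H_0+\epsilon V-E_{N-1}(\epsilon)$ obeys

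$$
q_\epsilon(J_\epsilon f,u)=\frac1{2\mu}\langle f',(J_\epsilon^\dagger u)'\rangle+\langle W_\epsilon f,u\rangle,\qquad J_\epsilon^\dagger J_\epsilon=1+X_\epsilon . \tag{19}
$$

Here $X_\epsilon$ collects the overlaps between different $j$.

On the support of $I_j$ we have $|r_j|\le C(1+|\xi_j|)$. Also, $\Phi_\epsilon(\xi_i)\Phi_\epsilon(\xi_j)$ decays in all directions for $i\ne j$. Put $\|f\|_*^2=f(0)^2+\|f'\|^2$. In this norm, $W_\epsilon$ and $X_\epsilon$ are therefore bounded maps into exponentially weighted $H^{-1}$ and $H^1$, respectively, and they are smooth in $\epsilon$.

Both maps are compact at $\epsilon=0$. By the trace theorem, $W_0$ needs only a weighted supremum norm of $f$, while $X_0$ has an exponentially decaying Lipschitz kernel.

**2. The energy space.** For $u\in H^1$, set $f=J_0^\dagger u$ and $w=u-J_0f$, so that $J_0^\dagger w=-X_0f$. Let $\mathcal E$ be the completion of $H^1$ in the norm $(\|f\|_*^2+\|w\|_{H^1}^2)^{1/2}$.

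Normalized as in Eq. (6), $\psi=J_0\,1+w_0$ with $w_0$ exponentially decaying. It is the limit in $\mathcal E$ of $u_L=J_0\chi_L+w_0$, where $\chi_L(r)=\chi(r/L)$ is a smooth even cutoff.

The map $T_\epsilon u=J_\epsilon f+w$ is invertible on $H^1$ for small $\epsilon$. By Eq. (19), $Q_\epsilon(u)=q_\epsilon(T_\epsilon u)$ extends to a bounded form on $\mathcal E$ that is smooth in $\epsilon$. By the min–max principle, the number of bound states equals the number of negative directions of $Q_\epsilon$.

**3. $Q_0$ is positive definite up to a compact form.** We use the Ruelle–Simon partition of unity [13]. One piece is supported in a ball of radius $B$, and on each other piece two clusters are far apart. The gradients are $O(1/B)$.

If both clusters contain at least two bosons, their energy exceeds $E_{N-1}(0)$ by a fixed amount. If one of them is the atom $j$, the excess is at least a positive constant times $1-\Pi_j$, where $\Pi_j$ projects onto $\Phi(\xi_j)$. The projector $\Pi_j$ commutes with the partition up to $O(1/B)$, and $\sum_j\|\Pi_jw\|^2=\|J_0^\dagger w\|^2$. The delta interactions are infinitesimally form bounded. For large $B$ there is therefore a $\delta>0$ such that

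$$
q_0(w)\ge\delta\|w\|_{H^1}^2-C\|J_0^\dagger w\|^2-C\|w\|^2_{L^2(|x|<B)} .
$$

The last two terms are compact on $\mathcal E$. By Eq. (19), $Q_0(u)-\|f'\|^2/(2\mu)-q_0(w)$ is also compact, since each of its terms contains $W_0f$ or $X_0f$. This proves the claim.

**4. The kernel of $Q_0$ is spanned by $\psi$.** For $u$ in the kernel, Eq. (19) gives $f''=2\mu W_0^\dagger u$, whose right side decays exponentially. Since $f'\in L^2$, the function $f$ approaches limits $f(\pm\infty)$ exponentially fast.

Remove the center-of-mass factor from Eq. (4) and differentiate at $k=0$. The result is a second threshold solution, because the energy is $E_{N-1}+O(k^2)$. Its channel amplitude is asymptotically linear, with the same nonzero slope on both sides.

Cut this amplitude off with $\chi_L$, test the resulting function against $u$, and let $L\to\infty$. This gives $f(+\infty)=f(-\infty)$. Hence $u-f(\infty)\psi$ is square integrable. It vanishes because $H_0$ has no eigenvalue at the threshold.

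**5. Counting.** The form $Q_0$ thus has one negative direction and one isolated zero mode, and it is otherwise strictly positive. For small $\epsilon$, only the zero mode can change sign. Its first-order shift is determined by

$$
\partial_\epsilon Q_\epsilon(u_L)\big|_{\epsilon=0}=\langle u_L,(V-\bar V)u_L\rangle+2q_0\big(\partial_\epsilon T_\epsilon u_L|_{\epsilon=0},\,u_L\big).
$$

The first term tends to $G[V]$. The second is $O(1/L)$, since

$$
[H_0-E_{N-1}(0)]u_L=-\frac{J_0\chi_L''}{2\mu}+W_0(\chi_L-1).
$$

So $Q_\epsilon$ has two negative directions if $G<0$ and one if $G>0$.

**6. The binding energy.** Let $T_\epsilon u_\epsilon$ be the excited state, with binding energy $\kappa^2/(2\mu)=O(\epsilon)$ and $\|u_\epsilon\|_{\mathcal E}=1$. Every weak limit of $u_\epsilon$ lies in the kernel of $Q_0$. The inequality $Q_\epsilon(u_\epsilon)\le0$ and step 3 make the convergence strong. After rescaling, $u_\epsilon\to\psi$ in $\mathcal E$.

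Put $F=J_\epsilon^\dagger T_\epsilon u_\epsilon$ and $S=W_\epsilon^\dagger T_\epsilon u_\epsilon$. Equation (19) gives $(-\partial_r^2+\kappa^2)F=-2\mu S$. Solving this equation and expanding $e^{-\kappa|r-r'|}$, we find at fixed $r$

$$
F(r)=\frac\kappa2\int F\,dr'+\mu\int|r-r'|\,S(r')\,dr'+O(\kappa).
$$

Let $\epsilon\to0$ and then $r\to\infty$. The left side tends to 1. The second integral tends to zero, because the limiting $S$ is even and has zero integral. Hence $\kappa\int F\to2$.

Finally, testing the eigenvalue equation against $T_\epsilon u_L$ with $L\to\infty$ gives

$$
\epsilon G+o(\epsilon)=Q_\epsilon(\psi,u_\epsilon)=-\frac{\kappa^2}{2\mu}\Big[\int F+O(1)\Big]=-\frac\kappa\mu[1+o(1)] .
$$

This is Eq. (15). ∎

## III. Many-boson system

We now return to the zero-range model with $K=3$ and treat its coupling nonperturbatively, with $1/N$ as the small parameter.

### A. Formulation

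For $N\gg1$ the bosons condense into a normalized profile $\varphi$. With Eq. (2), the leading-order energy is [6]

$$
\frac EN=\int dx\left[\frac{\varphi'^2}2-\frac N{a_2}\varphi^4-\frac{\pi^2z}8\varphi^6\right],\qquad
z=\frac{\tau_c}{\ln(a_3/R)},\qquad \tau_c=\frac{4N^2}{\sqrt3\pi}. \tag{20}
$$

The inequality $\int\varphi'^2\ge(\pi^2/4)\int\varphi^6$ is saturated by $\varphi^2=\operatorname{sech}(x)/\pi$ and its dilations. Thus $z=1$ is the collapse point.

For $a_2>0$, the stationary equation can be rescaled to $-\varphi''+\varphi-\varphi^3-b\varphi^5=0$ with $b>0$. We measure Bogoliubov frequencies $\Omega$ in units of the atom-emission threshold $|\mu_c|$, where $\mu_c$ is the chemical potential. By the factorization of Refs. [8,9], the nonzero $\Omega^2$ are the eigenvalues of $M_+M_-$, where

$$
M_+=-\partial^2+1+\tfrac13b\varphi^4,\qquad M_-=-\partial^2+1-b\varphi^4 .
$$

The lowest one is

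$$
\Omega^2=\min_v\frac{\langle v,M_-v\rangle}{\langle v,M_+^{-1}v\rangle}. \tag{21}
$$

### B. Binding energies

**Below the collapse point.** Let $a_2>0$ and fix $\ln(a_3/a_2)/\tau_c>1$. The cluster is then a stable soliton, and $M_\pm>0$. For normalized $v$, Eq. (21) gives

$$
\Omega^2\le\langle M_-\rangle\langle M_+\rangle\le\big\langle-\partial^2+1-\tfrac13b\varphi^4\big\rangle^2 .
$$

An attractive potential always binds in one dimension, so $\Omega<1$ for every $b>0$. The state with energy $E_N+\Omega|\mu_c|$ therefore lies below $E_{N-1}\simeq E_N+|\mu_c|$. The excited state of Sec. II persists throughout this regime.

**Beyond the collapse point.** Let $\ln(a_3/|a_2|)\le(1-\delta)\tau_c$ with a fixed $\delta>0$. This includes any fixed $a_3/a_2$ of either sign as $N\to\infty$. The cluster shrinks until the running coupling returns to $z\simeq1$ [6]. Its size is then exponentially smaller than $|a_2|$, and the two-body force drops out.

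The size itself must be quantized, as was done for planar bosons by Petrov [14]. Take $R$ to be the hyperradius, $R^2=\sum_i(x_i-X)^2$ with $X$ the center of mass. Write $\Psi=R^{-(N-3)/2}\chi$ and $\tau=\ln(a_3/R)$. The Schrödinger equation with $E=-\kappa^2$ becomes exactly

$$
\left[-\partial_\tau^2+\Lambda_N(\tau)+2\kappa^2R^2\right]\chi=0 . \tag{22}
$$

The operator $\Lambda_N$ acts on the hyperangles and depends on $\tau$ only through the three-body boundary condition. Three of its properties are needed.

*(i) Lowest eigenvalue.* To leading order it is $2R^2E$, with $R^2=N\int x^2\varphi^2$. At the stationary profile,

$$
\lambda_N(\tau)=N^2\int x^2\varphi^2\left[\int\varphi'^2-\frac{\pi^2z}4\int\varphi^6\right]+O(N).
$$

For $\varphi^2=\operatorname{sech}(x)/\pi$ we have $\int x^2\varphi^2=\pi^2/4$ and $\int\varphi'^2=1/8$. By stationarity, the leading term near $z=1$ is $(\pi^2/32)N^2(1-z)$.

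The fluctuation correction of order $N$ moves the zero $\tau_N$ of $\lambda_N$ by $O(N)$ from $\tau_c$. It changes the slope only by a relative amount $O(1/N)$, because it depends on $\tau$ through $z$. Therefore, for $|\tau-\tau_N|=O(N)$,

$$
\lambda_N(\tau)\simeq\gamma\,(\tau-\tau_N),\qquad \gamma=\frac{\pi^2N^2}{32\tau_c}=\frac{\sqrt3\pi^3}{128}. \tag{23}
$$

The slope is independent of $N$. The breathing motion thus remains fully quantum as $N\to\infty$.

*(ii) Gap.* Without the cubic term, $M_-=-\partial^2+1-3\operatorname{sech}^2(2x)$ has a single bound state, at zero energy, and $M_+\ge1$. The quotient in Eq. (21) is at least 1 on the orthogonal complement of that state. Hence there is no mode with $0<\Omega<1$, a known property of the critical soliton [15].

The zero modes change the phase, position, and size, all of which have already been separated. The next hyperangular level is therefore atom emission. Since $|\mu_c|=1/8$ for the above profile, it lies higher by

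$$
2R^2|\mu_c|=\frac{\pi^2N}{16}=\gamma\,\Delta\tau,\qquad \Delta\tau\equiv\tau_N-\tau_{N-1}\simeq\frac{8N}{\sqrt3\pi}. \tag{24}
$$

Here $\Delta\tau$ is evaluated independently from $d\tau_c/dN$. The equality in Eq. (24) is a nontrivial check: the emission level coincides with $\lambda_{N-1}(\tau)$, as it must. In the window $\tau_{N-1}<\tau<\tau_N$, all smaller clusters have positive $\lambda$, and only the lowest channel is attractive.

*(iii) Adiabaticity.* A change of $\tau$ by one changes $z$, and hence the profile, by $O(N^{-2})$. For the $N$-particle hyperangular state, the squared norm of the $\tau$ derivative is then $O(N^{-3})$. The coupling between channels is negligible compared with the gap (24).

Equation (22) thus reduces to a single channel. With $R_N=a_3e^{-\tau_N}$ and $e^y=\sqrt2\kappa R$, it becomes the $N$-independent problem

$$
\left[-\frac{d^2}{dy^2}+e^{2y}-\gamma y\right]\chi_j=e_j\chi_j,\qquad
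\kappa_j=\frac{e^{-e_j/\gamma}}{\sqrt2R_N}. \tag{25}
$$

The potential is confining, so its eigenvalues $e_0<e_1<\dots$ are discrete. For each fixed $j$ the energy ratios have the universal limits

$$
\frac{E_N^{(j)}}{E_N^{(0)}}\to\exp\!\left[-\frac{2(e_j-e_0)}\gamma\right]. \tag{26}
$$

A level lies below $E_{N-1}$ when $e_j-e_0<\gamma\,\Delta\tau$. By the Weyl law, Eq. (25) has asymptotically $2e^{3/2}/(3\pi\gamma)$ eigenvalues below a large value $e$.

The highest of these levels extend by $O(\ln N)$ in $\tau$ beyond the single-channel window. This affects only $O(\sqrt N\ln N)$ of them. The number of bound states is therefore

$$
\boxed{\;\nu_N\simeq\frac{2\sqrt\gamma}{3\pi}\,\Delta\tau^{3/2}=\frac{4}{3\sqrt3\pi}\,N^{3/2}\approx0.245\,N^{3/2}.\;} \tag{27}
$$

## IV. Conclusion

We have obtained the exact atom–cluster coupling for every boson number and every $K$-body contact force. We have also proved that its sign fixes the number of bound states at weak coupling. A weak three-body attraction induces exactly one excited state for all $N\ge3$, including the range $4\le N\le38$ excluded in Ref. [3].

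In a waveguide with $a_{\rm 3D}<0$, the coupling $u_3=-12\ln(4/3)(a_{\rm 3D}/l_\perp)^2$ [3] gives, at leading order,

$$
\frac{E_N^*-E_{N-1}}{E_2}=\frac29N(N-1)^3(N-2)^2\ln^2(4/3)\left(\frac{a_{\rm 3D}}{l_\perp}\right)^4 .
$$

The limits of weak coupling and large $N$ do not commute. There are two bound states for $a_3/a_2\to+\infty$ at fixed $N$, and about $0.245\,N^{3/2}$ for $N\to\infty$ at fixed $a_3/a_2$. Whether an excited state exists at every intermediate coupling for each finite $N\ge4$ remains open, as does a rigorous proof of Eq. (27).
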